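# Euler characteristics between Weyl modules by counting factorials

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kulkarni expressed the multiplicities in Jantzen's sum formula through an alternating product $\chi$ of orders of $\mathrm{Ext}$ groups between integral Weyl modules, and he evaluated $\chi$ for $GL_n$ in terms of skew hooks. We give short proofs of both results. The $\mathrm{Ext}$ groups are computed by one weight space of a bar complex for the divided power algebra of a maximal unipotent subgroup. Replacing divided powers by ordinary powers gives an exact subcomplex, whose index in each degree is a product of factorials. This determines $\chi$ for every split reductive group. The sum formula is not assumed and comes out as a corollary.

## 0. *Introduction*

Fix a connected reductive group scheme $G$, split over $\mathbf Z$. To a dominant weight $\lambda$ belong the Weyl module $V(\lambda)$ and the dual Weyl module $H(\lambda)$, both taken over $\mathbf Z$. We view them as lattices $V(\lambda)\subset H(\lambda)$ in the simple $G_{\mathbf Q}$-module of highest weight $\lambda$, having the same $\lambda$-weight space. Our reference for standard material is [Jantzen].

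For a prime $p$, the images $V_p^i(\lambda)$ of $V(\lambda)\cap p^iH(\lambda)$ in $V(\lambda)/pV(\lambda)$ form Jantzen's filtration. Define integers $b_{p,\lambda\mu}$ by
$$\sum_{i>0}\mathrm{ch}\,V_p^i(\lambda)=\sum_{\mu\text{ dominant}}b_{p,\lambda\mu}\,\mathrm{ch}\,V(\mu).$$
Following [Kulkarni1], put
$$\chi(\mu,\lambda)=|\mathrm{Hom}_G(V(\mu),V(\lambda))_{tor}|\ \prod_{i>0}|\mathrm{Ext}^i_G(V(\mu),V(\lambda))|^{(-1)^i}.$$
That this is a finite product of finite numbers will be seen along the way.

We will reprove the two main results of [Kulkarni1].

(1) For every $G$, the $p$-adic valuation of $\chi(\mu,\lambda)$ is $-b_{p,\lambda\mu}$. This is Corollary 1.4 there and Theorem 1.4 here.

(2) For $GL_n$, the number $\chi(\mu,\lambda)$ is 1 unless $\lambda$ arises from $\mu$ by moving a connected skew hook upwards, and then it is an explicit ratio of two hook lengths. This is Theorem 2.3 in both papers. We obtain it by writing out a product formula valid for all $G$ (Theorem 1.5).

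Kulkarni's proof of (2) is a double induction with many cases. It depends on Pieri filtrations, conjugate symmetry and the $\mathrm{Ext}$ calculation of [Kulkarni2]. One can also deduce (2) from (1) and Jantzen's sum formula, but that moves the work into the sum formula.

The closest earlier work, and the simplest complete route that I know, is due to Andersen and Kulkarni. Theorem 1.5 is their formula [AK, Corollary 4.8]. They follow the method of [Andersen1], which is also the one presented in the survey [Andersen2]. One chooses a reduced word for the longest element of the Weyl group and factors $V(\lambda)\to H(\lambda)$ through cohomology modules of a chain of line bundles on $G/B$. Each link is analyzed by an $SL_2$ calculation. The unknown torsion of the intermediate modules is then tracked through long exact sequences until it cancels. A different proof of the sum formula, by analytic torsion and Arakelov geometry, is in [KK].

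From Andersen's method we keep the idea of realizing $V(\lambda)$ as a top cohomology module, but we drop the whole chain. No reduced word, parabolic subgroup, intermediate cohomology module or recursion appears. They are replaced by a single comparison, between the distribution algebra of a maximal unipotent subgroup and the enveloping algebra of its Lie ring. To my knowledge this use of the comparison is new. Its ingredients are classical. The weight argument in 1.5 is of the kind familiar from [Kostant], and bar resolutions over a Borel subalgebra were applied to Weyl modules in [SY].

Section 1 treats general $G$. Section 2 translates the answer into Young diagrams.

## 1. *Bar complexes and $\mathrm{Ext}$ groups*

Let $T$ be a split maximal torus, $R^+$ the set of positive roots and $N=|R^+|$. Let $B=TU$ be the Borel subgroup with roots $-R^+$. Write $W$ for the Weyl group, $w_0$ for its longest element and $\rho$ for half the sum of the positive roots. Put $w\cdot\eta=w(\eta+\rho)-\rho$. The relation $\xi\le\eta$ means that $\eta-\xi$ is a sum of positive roots. The letters $\lambda,\mu$ always denote dominant weights. A *lattice* is a module that is free of finite rank over $\mathbf Z$, and $^*$ denotes the $\mathbf Z$-dual.

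We calculate with formal sums $F=\sum c_\xi e(\xi)$ having real coefficients and support in a finite union of sets $\{\xi:\xi\le\eta\}$. Write $[F]_\xi=c_\xi$. These sums form a ring, which contains
$$P=\prod_{\alpha\in R^+}(1-e(-\alpha))^{-1}.$$
Every power series in $P-1$ makes sense in this ring.

After recalling some standard facts (1.1, 1.2) we prove one lemma on indices (1.3) and apply it twice (1.4, 1.5).

**1.1.** *Standard facts on Weyl modules.*

(a) By Kempf's vanishing theorem and Serre duality, $R^i\mathrm{ind}_B^G\mathbf Z_\lambda$ is $H(\lambda)$ for $i=0$ and zero otherwise, while $R^i\mathrm{ind}_B^G\mathbf Z_{w_0\cdot\lambda}$ is $V(\lambda)$ for $i=N$ and zero otherwise. See [Jantzen II.4, II.8] or [AK, 3.4]. So the spectral sequence for induction [Jantzen I.4.5] collapses. For a $G$-lattice $M$ and all integers $i$ it gives
$$\mathrm{Ext}^i_G(M,H(\lambda))\simeq \mathrm{Ext}^i_B(M,\mathbf Z_\lambda),\qquad \mathrm{Ext}^i_G(M,V(\lambda))\simeq \mathrm{Ext}^{i+N}_B(M,\mathbf Z_{w_0\cdot\lambda}).$$

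(b) If $\lambda\ne\mu$, then $\mathrm{Ext}^i_G(V(\lambda),H(\mu))=0$ for all $i$. See [CPSvdK] and [Jantzen II.B].

(c) Contravariant duality exchanges $V(\lambda)$ and $H(\lambda)$. Hence $\mathrm{Ext}^i_G(V(\mu),V(\lambda))\simeq \mathrm{Ext}^i_G(H(\lambda),H(\mu))$.

(d) Weyl's character formula reads $P^{-1}\mathrm{ch}\,V(\mu)=\sum_{w\in W}\mathrm{sgn}(w)\,e(w\cdot\mu)$.

**1.2.** *Two algebras and their bar complexes.* The Lie ring $\mathfrak u$ of $U$ has a basis of root vectors $f_\alpha$ of weight $-\alpha$, for $\alpha\in R^+$. Fix an order on $R^+$. For a family $a=(a_\alpha)$ of nonnegative integers put
$$f^a=\prod_\alpha f_\alpha^{a_\alpha},\qquad a!=\prod_\alpha a_\alpha!,\qquad |a|=\sum_\alpha a_\alpha\alpha .$$
The enveloping algebra $E$ of $\mathfrak u$ has the $\mathbf Z$-basis $\{f^a\}$, by the Poincaré–Birkhoff–Witt theorem. The distribution algebra $D$ of $U$ is the subring of $E\otimes\mathbf Q$ with $\mathbf Z$-basis $\{f^a/a!\}$ [Jantzen II.1.12]. The augmentation ideals $\bar E\subset\bar D$ are spanned by the basis elements with $a\neq0$. Both have character $P-1$.

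Let $A$ be $D$ or $E$. Let $M$ be a $B$-lattice, made into a right $A$-module by the antipode. The normalized bar complex $C(M,A)$ has terms $M\otimes\bar A^{\otimes i}$ for $i\geq 0$, and differential
$$u_0\otimes\cdots\otimes u_i\mapsto\sum_{k=0}^{i-1}(-1)^k\,u_0\otimes\cdots\otimes u_ku_{k+1}\otimes\cdots\otimes u_i .$$
Every weight of $\bar A$ is a nonempty sum of negative roots. Hence each weight space $C(M,A)_\eta$ is a bounded complex of lattices. We need one standard property for each algebra.

(e) *The cohomology of $(C(M,D)_\eta)^*$ is $\mathrm{Ext}^\bullet_B(M,\mathbf Z_\eta)$.*

Indeed, as $T$ is diagonalizable, $\mathrm{Ext}^i_B(M,\mathbf Z_\eta)=H^i(U,M^*\otimes\mathbf Z_\eta)^T$. This is computed by the $T$-invariants of the normalized Hochschild complex, with terms $M^*\otimes\mathbf Z_\eta\otimes I^{\otimes i}$, where $I$ is the augmentation ideal of $\mathbf Z[U]$ [Jantzen I.4.14–16, I.6.6]. Since $D$ is the graded dual of the coalgebra $\mathbf Z[U]$, these invariants form the dual of $C(M,D)_\eta$.

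(f) *If $\eta$ is not a weight of $M\otimes\Lambda^\bullet\mathfrak u$, then $C(M,E)_\eta$ is exact.*

Indeed, the Chevalley–Eilenberg complex $E\otimes\Lambda^\bullet\mathfrak u$ is a free resolution of the $E$-module $\mathbf Z$, because $\mathfrak u$ is free over $\mathbf Z$ [Weibel 7.7.2]. So is the normalized bar resolution. Both are graded by weights, so they are homotopy equivalent by maps that preserve weights. Tensoring with $M$ shows that $C(M,E)_\eta$ is homotopy equivalent to $(M\otimes\Lambda^\bullet\mathfrak u)_\eta=0$.

**1.3.** *Euler characteristics from indices.* The following observation is familiar from the theory of determinants of complexes.

**Lemma.** *Let $C'\subset C$ be bounded chain complexes of lattices, with finite index in each degree. Suppose that $C'$ or its dual is exact. Then $C^*$ has finite cohomology groups, and*
$$\sum_i(-1)^i\log|H^i(C^*)|=\sum_i(-1)^{i-1}\log[C_i:C'_i].$$

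*Proof.* A bounded exact complex of lattices splits, so $(C')^*$ is exact in either case. The restriction map $C^*\to (C')^*$ is injective, and its cokernel $K$ has order $[C_i:C_i']$ in degree $i$. The long exact sequence gives $H^{i+1}(C^*)\simeq H^i(K)$. Finally $\sum(-1)^i\log|H^i(K)|=\sum(-1)^i\log|K^i|$. ∎

**1.4.** *The homological interpretation.* In the first application we shrink the module and keep the algebra.

**Theorem.** *The number $\chi(\mu,\lambda)$ is well defined, it equals $1$ unless $\mu<\lambda$, and*
$$\chi(\mu,\lambda)=\prod_p p^{-b_{p,\lambda\mu}}.$$

*Proof.* Put $Q=\sum_\xi\log[H(\lambda)_\xi:V(\lambda)_\xi]\,e(\xi)$. The dimension of $V_p^i(\lambda)_\xi$ is the number of invariant factors of $V(\lambda)_\xi\subset H(\lambda)_\xi$ that are divisible by $p^i$. So $Q=\sum_p\log p\,\sum_{i>0}\mathrm{ch}\,V_p^i(\lambda)$. In (d) only the term $w=1$ has a dominant exponent, and therefore
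$$[QP^{-1}]_\mu=\sum_p b_{p,\lambda\mu}\log p.\tag{1.4.1}$$

Let $C=C(H(\lambda),D)_\mu$. By (c), (a) and (e) we have $H^i(C^*)\simeq\mathrm{Ext}^i_G(V(\mu),V(\lambda))$. If $\mu\not<\lambda$, then $C$ is either zero or a single $\mathbf Z$ in degree 0, so $\chi(\mu,\lambda)=1$. In this case (1.4.1) vanishes too, since $Q$ involves only weights $\xi<\lambda$.

If $\mu<\lambda$, take $C'=C(V(\lambda),D)_\mu$. Its dual is exact by (e), (a) and (b). We have $\log[C_i:C_i']=[Q(P-1)^i]_\mu$. Lemma 1.3 now gives the required finiteness, and
$$\log\chi(\mu,\lambda)=-\Big[Q\sum_{i\ge0}(1-P)^i\Big]_\mu=-[QP^{-1}]_\mu .$$
Compare with (1.4.1). ∎

**1.5.** *A product formula for $\chi$.* In the second application we shrink the algebra and keep the module.

**Theorem.** *If $\mu<\lambda$, then*
$$\chi(\mu,\lambda)=\prod m^{\mathrm{sgn}(w)},$$
*where the product is over all triples $(\alpha,m,w)\in R^+\times\mathbf Z_{>0}\times W$ satisfying*
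$$\lambda-m\alpha=w\cdot\mu.\tag{1.5.1}$$

*Proof.* Put $\eta=w_0\cdot\lambda$ and consider
$$C'=C(V(\mu),E)_\eta\ \subset\ C=C(V(\mu),D)_\eta .$$
By (a) and (e), $H^{i+N}(C^*)\simeq\mathrm{Ext}_G^i(V(\mu),V(\lambda))$ for all integers $i$.

*Step 1.* (The subcomplex is exact.) The expression
$$e(\rho)\,\mathrm{ch}(V(\mu)\otimes\Lambda^\bullet\mathfrak u)=\mathrm{ch}\,V(\mu)\prod_{\alpha\in R^+}\big(e(\alpha/2)+e(-\alpha/2)\big)$$
is $W$-invariant, and all its exponents are $\le\mu+\rho$. So it does not involve $\lambda+\rho$, and hence does not involve $w_0(\lambda+\rho)=\eta+\rho$. By (f), $C'$ is exact.

*Step 2.* (The indices.) Put
$$S=\sum_{\alpha\in R^+}\sum_{m>0}(\log m)\,e(-m\alpha).$$
The identity $\sum_{k\ge0}(\log k!)z^k=(1-z)^{-1}\sum_{m>0}(\log m)z^m$, applied to each root in turn, gives
$$\sum_{a\ne0}(\log a!)\,e(-|a|)=PS.$$
The group $C_i$ has as a basis the tensors
$$v\otimes \frac{f^{a_1}}{a_1!}\otimes\cdots\otimes\frac{f^{a_i}}{a_i!}$$
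of weight $\eta$, where $v$ runs through a basis of weight vectors of $V(\mu)$ and $a_1,\dots,a_i$ are nonzero families. Omitting the denominators gives a basis of $C_i'$. So $\log[C_i:C_i']$ is the sum of $\log a_1!+\cdots+\log a_i!$ over these tensors. This is zero for $i=0$. For $i>0$ the $i$ positions contribute equally, and we get
$$\log[C_i:C_i']=\big[\,i\,(P-1)^{i-1}\,PS\ \mathrm{ch}\,V(\mu)\big]_\eta .$$

*Step 3.* (Summation.) We have $\sum_{i>0}i(1-P)^{i-1}=P^{-2}$. So Lemma 1.3 and (d) give
$$(-1)^N\log\chi(\mu,\lambda)=\big[SP^{-1}\mathrm{ch}\,V(\mu)\big]_\eta=\sum_{w\cdot\mu-m\alpha\,=\,w_0\cdot\lambda}\mathrm{sgn}(w)\log m .$$
Replace $w$ by $w_0w$ and $\alpha$ by $-w_0\alpha$. The condition of summation becomes (1.5.1), and each sign is multiplied by $(-1)^N$. ∎

**1.6.** *The sum formula.* This consequence is not needed in Section 2. For any weight $\eta$ put $\mathrm{Ch}(\eta)=P\sum_w\mathrm{sgn}(w)e(w\cdot\eta)$. This equals $\mathrm{sgn}(w)\,\mathrm{ch}\,V(\mu)$ if $\eta=w\cdot\mu$ with $\mu$ dominant, and it is zero if there is no such $\mu$. Let $v_p$ be the $p$-adic valuation.

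**Corollary.** (Jantzen, Andersen; see [Jantzen II.8.19].) *For every prime $p$,*
$$\sum_{i>0}\mathrm{ch}\,V_p^i(\lambda)=-\sum_{\alpha\in R^+}\ \sum_{0<m<\langle\lambda+\rho,\alpha^\vee\rangle}v_p(m)\,\mathrm{Ch}(\lambda-m\alpha).$$

*Proof.* By Theorems 1.4 and 1.5 it suffices to show that, given (1.5.1), we have $\mu<\lambda$ if and only if $m<\langle\lambda+\rho,\alpha^\vee\rangle$. Taking norms for a $W$-invariant inner product gives
$$(\lambda-\mu,\lambda+\mu+2\rho)=m\,(\langle\lambda+\rho,\alpha^\vee\rangle-m)\,(\alpha,\alpha).$$
If $\mu<\lambda$, the left side is positive and the bound on $m$ follows. Conversely, the bound gives $\mu\neq\lambda$ and places $w(\mu+\rho)$ on the segment from $\lambda+\rho$ to $s_\alpha(\lambda+\rho)$. Thus $\mu+\rho$ lies in the convex hull of $W(\lambda+\rho)$. Since $\lambda-\mu$ is in the root lattice, $\mu<\lambda$. ∎

## 2. *The skew hook formula for the general linear group*

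Now let $G=GL_n$. After tensoring with a power of the determinant, any two dominant weights become partitions with at most $n$ rows. The relation $\mu<\lambda$ is then strict dominance between partitions of the same size. We solve (1.5.1) in 2.1, give examples in 2.2 and pass to diagrams in 2.3.

**2.1.** *The product formula in coordinates.* Assume $\mu<\lambda$. For $1\le k\le n$ put
$$x_k=\lambda_k-k,\qquad y_k=\mu_k-k .$$
Up to a common additive constant, these strictly decreasing sequences are $\lambda+\rho$ and $\mu+\rho$. Their sets of entries $X$ and $Y$ are distinct and have the same sum, so $|X\setminus Y|\ge2$.

For $\alpha=\epsilon_i-\epsilon_j$ with $i<j$, equation (1.5.1) says that replacing $x_i,x_j$ by $x_i-m,\ x_j+m$ produces the rearrangement of $y$ given by $w$. If $|X\setminus Y|>2$ this is impossible, and $\chi(\mu,\lambda)=1$.

Suppose then that $X\setminus Y=\{x_i,x_j\}$ and $Y\setminus X=\{y_s,y_t\}$, with $i<j$ and $s<t$. By dominance, $x_k>y_k$ at the first place where the sequences differ. So $x_i$ is the largest of the four numbers. As $x_i+x_j=y_s+y_t$, we get $x_i>y_s>y_t>x_j$. Put
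$$\ell=x_i-y_s=y_t-x_j,\qquad d=x_i-y_t=y_s-x_j .$$
Equation (1.5.1) now has exactly two solutions. Both have $\alpha=\epsilon_i-\epsilon_j$, and $m$ is $\ell$ or $d$.

For $m=\ell$, the new sequence has $y_s$ in place $i$ and $y_t$ in place $j$. It is sorted by moving $y_s$ to the right into place $s$ and $y_t$ to the left into place $t$. Thus $i\le s<t\le j$, and
$$\begin{aligned}
&x_k>y_k\quad(i\le k\le s), &\qquad& x_{k+1}=y_k\quad(i\le k<s),\\
&y_k>x_k\quad(t\le k\le j), && y_{k+1}=x_k\quad(t\le k<j),\\
&x_k=y_k\quad\text{for all other }k.
\end{aligned}\tag{2.1.1}$$
The sorting has sign $(-1)^{(s-i)+(j-t)}$. For $m=d$ the two new entries are interchanged, so the sign is the opposite one. Theorem 1.5 gives
$$\chi(\mu,\lambda)=(\ell/d)^{(-1)^{(s-i)+(j-t)}}.\tag{2.1.2}$$

**2.2.** *Examples.* The two families computed recursively in [Kulkarni1, 2.2] can be read off.

*Example 1.* Let $\mu=(a,b)$ and $\lambda=(a+b,0)$ with $a\ge b>0$. Then $i=s=1$, $t=j=2$, $\ell=b$ and $d=a+1$. So $\chi(\mu,\lambda)=b/(a+1)$.

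*Example 2.* Let $\mu=(a,1^b)$ and $\lambda=(a+c,1^{b-c})$ with $0<c\le b$. Then $i=s=1$, $t=b-c+2$, $j=b+1$, $\ell=c$ and $d=a+b$. So $\chi(\mu,\lambda)=((a+b)/c)^{(-1)^c}$.

**2.3.** *The formula in terms of diagrams.* A *connected skew hook* is a nonempty connected skew diagram with no $2\times2$ square. Equivalently, its nonempty rows form an interval and any two consecutive ones share exactly one column. Its *right endpoint* is the last box of its top row, and its *left endpoint* is the first box of its bottom row.

**Theorem.** ([Kulkarni1, Theorem 2.3].) *Let $\lambda$ and $\mu$ be any partitions with at most $n$ rows, and let $\nu=\lambda\cap\mu$.*

*(1) We have $\chi(\mu,\lambda)=1$ unless $\mu<\lambda$ and both $\lambda/\nu$ and $\mu/\nu$ are connected skew hooks.*

*(2) If these conditions hold, then*
$$\chi(\mu,\lambda)=(\ell/d)^{(-1)^r}.$$
*Here $\ell$ is the number of boxes in either skew hook, and $r$ is the total number of rows that the two skew hooks occupy. The number $d$ counts the unit moves, up or to the right, made by each box when $\mu/\nu$ slides along the border to $\lambda/\nu$.*

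*Moreover, $\ell$ and $d$ are the hook lengths of the following boxes.*

| hook length | diagram | row of the box | column of the box |
|---|---|---|---|
| $\ell$ | $\lambda$ | right endpoint of $\lambda/\nu$ | left endpoint of $\lambda/\nu$ |
| $\ell$ | $\mu$ | right endpoint of $\mu/\nu$ | left endpoint of $\mu/\nu$ |
| $d$ | $\mu$ | left endpoint of $\lambda/\nu$ | left endpoint of $\mu/\nu$ |
| $d$ | $\lambda$ | right endpoint of $\lambda/\nu$ | right endpoint of $\mu/\nu$ |

*Proof.* By Theorem 1.4 we may assume $\mu<\lambda$ and use the notation of 2.1.

*Step 1.* (The shapes.) The nonempty rows of $\lambda/\nu$ are those with $x_k>y_k$. Two such rows $k$ and $k+1$ share exactly one column if and only if $\lambda_{k+1}=\mu_k+1$, that is, $x_{k+1}=y_k$. The same holds for $\mu/\nu$ with $x$ and $y$ interchanged. By dominance, the first row in which $\lambda$ and $\mu$ differ belongs to $\lambda/\nu$. Hence both skew diagrams are connected skew hooks if and only if (2.1.1) holds for some $i\le s<t\le j$.

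We saw that (2.1.1) holds when $|X\setminus Y|=2$. Conversely, (2.1.1) implies $X\setminus Y\subset\{x_i,x_j\}$. Since $\chi(\mu,\lambda)=1$ when $|X\setminus Y|>2$, this proves (1) and shows that (2.1.2) applies in case (2).

*Step 2.* (The numbers.) It remains to interpret the quantities in (2.1.2). The skew hooks occupy rows $i,\dots,s$ and $t,\dots,j$, so $r=(s-i)+(j-t)+2$.

Give the box in row $k$ and column $c$ the *content* $c-k$. A move up or to the right raises the content by one. From left endpoint to right endpoint, the boxes of $\mu/\nu$ have contents $x_j+1,\dots,y_t$, and those of $\lambda/\nu$ have contents $y_s+1,\dots,x_i$. Each list has $\ell$ terms, and the second is the first shifted by $d$. This proves the formula in (2).

*Step 3.* (The hook lengths.) If the row of a box ends at content $u$ and its column ends at content $v+1$, then its hook length is $u-v$. The left endpoint of $\lambda/\nu$ ends its column in $\lambda$, and the left endpoint of $\mu/\nu$ ends its column in $\mu$. So the first three hook lengths in the table are
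$$x_i-y_s=\ell,\qquad y_t-x_j=\ell,\qquad y_s-x_j=d.$$
The fourth box is in row $i$ and column $\mu_t$ of $\lambda$. Since $\lambda_t<\mu_t\le\mu_{t-1}\le\lambda_{t-1}$, this column ends in row $t-1$, at content $y_t+1$. The hook length is $x_i-y_t=d$. ∎

*Remarks.* (1) The answer does not involve $n$. Independence of the rank and invariance under $(\mu,\lambda)\mapsto(\tilde\lambda,\tilde\mu)$, where the tilde denotes transposition, were inputs to the original proof. For $\chi$ they are now consequences.

(2) The dictionary in 2.3 between skew hooks and the numbers $\lambda_k-k$ is classical. It underlies the Gram determinant formula for Specht modules in [JM], where the same ratios of hook lengths occur, as noted in [Kulkarni1].

## *References*

Numbered statements in [AK] and [Kulkarni1] are cited from the arXiv versions.

[AK] H. H. Andersen and U. Kulkarni, Sum formulas for reductive algebraic groups, *Adv. Math.* **217** (2008), 419–447; arXiv:math/0612768.

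[Andersen1] H. H. Andersen, Filtrations of cohomology modules for Chevalley groups, *Ann. Sci. École Norm. Sup.* (4) **16** (1983), 495–528.

[Andersen2] H. H. Andersen, Representation theory via cohomology of line bundles, arXiv:2201.01052.

[CPSvdK] E. Cline, B. Parshall, L. Scott and W. van der Kallen, Rational and generic cohomology, *Invent. Math.* **39** (1977), 143–163.

[JM] G. D. James and G. E. Murphy, The determinant of the Gram matrix for a Specht module, *J. Algebra* **59** (1979), 222–235.

[Jantzen] J. C. Jantzen, *Representations of algebraic groups*, second edition, Mathematical Surveys and Monographs **107**, Amer. Math. Soc., 2003.

[KK] C. Kaiser and K. Köhler, A fixed point formula of Lefschetz type in Arakelov geometry III: representations of Chevalley schemes and heights of flag varieties, *Invent. Math.* **147** (2002), 633–669; arXiv:math/0105100.

[Kostant] B. Kostant, Lie algebra cohomology and the generalized Borel–Weil theorem, *Ann. of Math.* **74** (1961), 329–387.

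[Kulkarni1] U. Kulkarni, A homological interpretation of Jantzen's sum formula, arXiv:math/0505371.

[Kulkarni2] U. Kulkarni, On the Ext groups between Weyl modules for $GL_n$, arXiv:math/0505370.

[SY] A. P. Santana and I. Yudin, Characteristic-free resolutions of Weyl and Specht modules, arXiv:1104.1959.

[Weibel] C. A. Weibel, *An introduction to homological algebra*, Cambridge Studies in Advanced Mathematics **38**, Cambridge University Press, 1994.
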